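\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\sw}{sw}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}
\title{Obstructions to maximal wild monodromy\\ in unequal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
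\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$ with ramification index $e$ and $M/K$ a finite Galois extension. We show that every action of $\Gal(M/K)$ on an unobstructed, canonically polarized variety without vector fields in characteristic $p$ comes from a variety over $K$ if and only if the upper breaks of $M/K$ are less than $e$. This condition is also sufficient for stable curves and principally polarized abelian varieties. Over every complete discretely valued field of mixed characteristic with algebraically closed residue field, we exhibit an unobstructed surface in characteristic $p$ which is not the reduction of any surface with maximal wild monodromy.
\end{abstract}

\section{Introduction}
\label{sec:0}

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ has characteristic $p>0$, and put $e=v_K(p)$. Suppose for the moment that $k$ is algebraically closed. A curve over $K$ of genus at least $2$ acquires a stable reduction $X$ over a smallest Galois extension $M/K$, its \textsl{monodromy extension}, and there is an injection
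\begin{equation}\label{inj}
\Gal(M/K)\hookrightarrow \Aut_k(X).
\end{equation}
The same holds for principally polarized abelian varieties and canonically polarized varieties with potential good reduction. Adapting the terminology introduced by Lehr and Matignon \cite{LM} for $p$-cyclic covers, we call the \textsl{wild monodromy maximal} when the image of \eqref{inj} contains a $p$-Sylow subgroup.

This article deals with the inverse problem. Given $X$, an extension $M/K$ and an action of $\Gal(M/K)$ on $X$, is there a variety over $K$ which gives rise to them? We then say that the action is \textsl{realized over $K$}. In equal characteristic, and for smooth $X$, it is enough to twist the constant family. This fails in unequal characteristic, since a wild action rarely lifts.

Chrétien and Matignon \cite{CM} obtained maximal wild monodromy for the curves $w^p-w=t^{1+q}$, where $q=p^n$, by means of explicit equations. They found that the arithmetic and geometric ramification filtrations of the monodromy group agree in their examples. Chrétien \cite{Ch} extended the construction to the curves $w^p-w=tR(t)$ with $R$ additive. Monodromy groups of abelian varieties were realized by Silverberg and Zarhin \cite{SZ} and by Philip \cite{Ph1}, \cite{Ph2}. In these works the base field is chosen along with the example. Here both $K$ and $M$ are prescribed.

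One has to exclude varieties which lift badly regardless of any group action. So we only consider \textsl{admissible} objects: stable curves, principally polarized abelian varieties, and smooth projective varieties with ample canonical sheaf, no vector fields and unobstructed deformations over the Witt vectors. From now on $k$ is finite or algebraically closed, and $u(M/K)$ denotes the largest upper ramification break of $M/K$. Our main result is that this one number governs the problem.

\begin{thm}\label{thm1}
Let $M/K$ be a finite Galois extension with group $G$ and residue field $l$.
\begin{enumerate}
\item If $u(M/K)<e$, every action of $G$ on an admissible object over $l$ is realized over $K$.
\item If $u(M/K)>e$, or if $u(M/K)=e$ and $k$ is finite, there is an action of $G$ on an admissible surface over $l$ which is not realized over $K$.
\end{enumerate}
In particular, for $K$ finite over $\Q_p$, all actions of $G$ on admissible objects are realized over $K$ if and only if the upper ramification group $G^e$ is trivial.
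\end{thm}

The condition $G^e=\{1\}$ defines the range in which Deligne \cite{De} identifies the extensions of $K$ with those of $k((t))$. So the realization problem behaves as in equal characteristic throughout this range, and stops doing so beyond it. The obstruction persists if one prescribes the group only, and not the extension.

\begin{thm}\label{thm2}
Assume that $k$ is algebraically closed and let $n\geq 1$.
\begin{enumerate}
\item If $p^{n-1}>e$, there is an admissible surface $X/k$ with $\Aut_k(X)\simeq\Z/p^n\Z$ such that no surface over $K$ with potential good reduction $X$ has maximal wild monodromy.
\item If $p^{n-1}<e$, every admissible object whose automorphism group has a cyclic $p$-Sylow subgroup of order $p^n$ is the reduction of an object over $K$ with maximal wild monodromy.
\end{enumerate}
\end{thm}

Thus there is no such field $K$ over which maximal wild monodromy can always be attained. When $e=1$ it already fails for $\Z/p^2\Z$.

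In section \ref{sec:2} we prove the first part of Theorem \ref{thm1}. Lagrange interpolation at the conjugates of a uniformizer provides a ring over which equivariant deformations meet no obstruction, and which maps to the ring of integers of $M$. We deduce that the agreement of filtrations observed in \cite{CM} can be achieved for any curve, under a numerical condition.

\begin{coro}\label{coro1}
Assume that $k$ is algebraically closed. Let $X/k$ be a smooth, projective, connected curve of genus at least $2$, and let $G\subseteq\Aut_k(X)$ fix a point $\infty$. Let $(G_{\infty,i})_{i\geq0}$ be the ramification filtration at $\infty$ and $u_\infty$ its largest upper break. If $u_\infty<e$, there is a curve $C/K$ with potential good reduction $X$ and monodromy group $G$ such that $G_i=G_{\infty,i}$ for all $i\geq 0$.
\end{coro}

This applies with $e=1$ to the Hermitian, Suzuki and Ree curves, and gives maximal wild monodromy for each of them.

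In section \ref{sec:3} we write down a smooth system of trace and norm equations which has no Galois equivariant solution when the ramification is large. In section \ref{sec:4} we embed it in the deformation theory of a surface and finish the proofs. That construction is an equivariant variant of those behind Vakil's Murphy's law \cite{Va}. It uses incidence configurations in the manner of Mnëv, blowing-ups as in \cite{LS} and \cite{AZ}, and Serre's free actions on complete intersections \cite{Se1}.

Two points are left open. The case $u(M/K)=e$ is not decided for algebraically closed $k$, and we do not know whether curves or abelian varieties can replace the surfaces in our counterexamples.

\section{Background.}
\label{sec:1}

\noindent\textbf{Notations.} For a finite extension $M/K$ we write $M^\circ$ for its ring of integers, $\m_M$ for the maximal ideal and $v_M$ for the normalized valuation. Throughout, $M/K$ is Galois with group $G$ and residue field $l$, and $\m=\m_M$. The ring $M^\circ$ is an algebra over the Witt ring $W(l)$.\\

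1. \textit{Ramification and traces.} See \cite{Se2}, chapters III to V. Let $(G_i)_{i\geq 0}$ be the lower ramification filtration and $g=|G_0|$. For $\sigma\in G_0-\{1\}$, put $i_G(\sigma)=v_M(\sigma\pi-\pi)$, where $\pi$ is a uniformizer of $M$. Let $b$ be the largest integer with $G_b\neq\{1\}$, and $b=0$ if $g=1$. For a subgroup $H$ of $G$, put $H_0=H\cap G_0$ and
\[ \delta_H=\sum_{\sigma\in H_0-\{1\}}(i_G(\sigma)-1),\qquad \delta=\delta_G. \]
The formula for the Herbrand function gives
\begin{equation}\label{herbrand}
u:=u(M/K)=(\delta+b)/g.
\end{equation}
Let $\Tr_H$ and $\Nm_H$ be the trace and norm of $M/M^H$. The different of this extension has valuation $\delta_H+|H_0|-1$. Hence
\begin{equation}\label{trace}
\Tr_H(\m^n)=\m_{M^H}^{\lceil (n+\delta_H)/|H_0|\rceil},\qquad v_M(\Tr_H x)\geq v_M(x)+\delta_H .
\end{equation}
If $H\subseteq G_b$ has order $p$, then $\delta_H=(p-1)b$. Taking $x=1$ shows that $b\leq eg$.

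We shall use two further results.
\begin{itemize}
\item The absolute Galois groups of $K$ and $k((t))$, taken modulo their upper ramification groups of index $e$, are isomorphic as filtered groups \cite{De}.
\item The upper breaks $u_1<\dots<u_n$ of a totally ramified cyclic extension of $K$ of degree $p^n$ satisfy (see \cite{Ma})
\begin{equation}\label{cyclic}
u_1\geq 1,\qquad u_{i+1}\geq\min(pu_i,\,u_i+e).
\end{equation}
\end{itemize}

2. \textit{Realization of Galois actions.} Deformations are taken over Artin local $W(l)$-algebras with residue field $l$.

\begin{defi}
An \textsl{admissible object} over $l$ is one of the following:
\begin{enumerate}
\item a stable curve of genus at least $2$;
\item a principally polarized abelian variety;
\item a smooth, projective, geometrically connected variety $X$ with $\omega_X$ ample and $H^0(X,T_X)=0$, whose deformation functor is formally smooth over $W(l)$.
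\end{enumerate}
\end{defi}

In each case the deformation functor of $X$ is pro-represented by a power series ring $A_X$ over $W(l)$, deformations have no non-trivial automorphisms, and formal deformations are algebraizable (see \cite{DM} and \cite{Oo} for the first two cases).

By an \textsl{action} of $G$ on $X$ we mean an action on the scheme $X$ which covers the given action on $\Spec l$. For an abelian variety it must respect the group law and the polarization. It induces an action on $A_X$ extending that on $W(l)$.

\begin{defi}
An action of $G$ on $X$ is \textsl{realized over $K$} if $X$ has a lift $\mathcal X/M^\circ$ with smooth generic fiber, to which the action extends compatibly with the action on $M^\circ$.
\end{defi}

The generic fiber then descends to an object over $K$, whose reduction over $M$ is $X$ with the given action. Since deformations have no automorphisms, an element of $G$ extends to $\mathcal X$ in at most one way. Therefore the action extends to $\mathcal X$ if and only if the classifying morphism $A_X\to M^\circ$ is equivariant.

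Suppose that $k$ is algebraically closed, and let $V/K$ have a model with admissible special fiber $X$ over some finite Galois extension $M'/K$. This model is unique (see \cite{MM}, Theorem 2, for the third case). So $\Gal(M'/K)$ acts on it, hence on $X$. The fixed field $M$ of the kernel of the action on $X$ is the monodromy extension of $V$. The equivariant morphism $A_X\to M'^\circ$ has its image in $M^\circ$, so the action \eqref{inj} is realized over $K$ in the above sense.\\

3. \textit{Deformations of blowing-ups, products and divisors.} For a smooth subvariety $Z$ of a smooth variety $Y$, let $T_Y\langle Z\rangle$ be the kernel of $T_Y\to N_{Z/Y}$. We use a standard principle (see \cite{Sern}). A morphism between locally trivial deformation problems is an equivalence if, on the cohomology of the sheaves of vector fields which govern them, it is bijective in degrees $0$ and $1$ and injective in degree $2$.

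\begin{lem}\label{blowup}
Let $Y_0/l$ be smooth and projective and let $\Sigma\subset Y_0(l)$ be finite. Let $(Z_v)$ be a finite family of smooth closed subvarieties of positive dimension and codimension at least $2$. Assume that the schemes $Z_v\cap Z_w$, for $v\neq w$, are reduced and contained in $\Sigma$, and that no point lies on three of the $Z_v$. Let $Y$ be obtained by blowing up $\Sigma$ and then the strict transforms of the $Z_v$.

Then deformations of $Y$ are equivalent to deformations of $(Y_0,\Sigma,(Z_v))$ in which each point of $\Sigma$ stays on the $Z_v$ which contain it.
\end{lem}

\begin{proof}
At a common point of $Z_v$ and $Z_w$, their tangent spaces meet in $0$. So any deformation of the second kind has étale local coordinates in which the point and the subvarieties are coordinate subspaces. This problem is therefore locally trivial. It is governed by the sheaf $\Theta$ of vector fields which vanish on $\Sigma$ and are tangent to every $Z_v$, and blowing up maps it to the deformation problem of $Y$.

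Let $\pi_1:Y_1\to Y_0$ and $\pi_2:Y\to Y_1$ be the two blowing-ups. The strict transforms $Z'_v\subset Y_1$ are smooth and disjoint. By the usual formula for the blowing-up of a smooth center,
\[ R\pi_{2*}T_Y=\ker\Big(T_{Y_1}\to\bigoplus_v N_{Z'_v/Y_1}\Big),\qquad R\pi_{1*}T_{Y_1}=I_\Sigma T_{Y_0}. \]
One has $N_{Z'_v/Y_1}=\pi_1^*N_{Z_v/Y_0}(-E)$, where $E$ is the exceptional divisor. Hence $R\pi_{1*}N_{Z'_v/Y_1}=I_\Sigma N_{Z_v/Y_0}$. The map $I_\Sigma T_{Y_0}\to\bigoplus_v I_\Sigma N_{Z_v/Y_0}$ is onto, because sections of $T_{Y_0}$ on $Z_v$ and $Z_w$ which vanish on the reduced scheme $Z_v\cap Z_w$ glue. Its kernel is $\Theta$, so $R(\pi_1\pi_2)_*T_Y=\Theta$.
\end{proof}

We call a smooth, projective, geometrically connected variety $Z/l$ \textsl{good} if
\[ H^0(Z,T_Z)=H^1(Z,\Oo_Z)=H^2(Z,\Oo_Z)=0 \]
and its deformation ring $A_Z$ is a power series ring over $W(l)$.

\begin{lem}\label{cut}
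Let $Z$ and $Z'$ be good.
\begin{enumerate}
\item The product $Z\times Z'$ is good and $A_{Z\times Z'}=A_Z\widehat\otimes A_{Z'}$.
\item Assume $\dim Z\geq3$. Let $\mathcal L$ be ample, $m$ large and $D\in|\mathcal L^m|$ smooth. Then $D$ is admissible and there is a canonical morphism $A_Z\to A_D$. If $\dim Z\geq 4$, then $D$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{1.} The Künneth formula gives the required vanishing. It also shows that $A_{Z\times Z'}\to A_Z\widehat\otimes A_{Z'}$ is bijective on relative cotangent spaces. The target is a power series ring, so this is an isomorphism.

\textit{2.} For $m$ large, $\omega_D$ is ample, $H^1(\Oo_Z(D))=0$ and $H^i(T_Z(-D))=0$ for $i\leq 2$. The sequence
\[ 0\to T_Z(-D)\to T_Z\langle D\rangle\to T_D\to 0 \]
shows that $H^0(T_D)=0$ and that deformations of $D$ are equivalent to those of the pair $(Z,D)$. This gives $A_Z\to A_D$. Along a small extension, $\Oo_Z(D)$ lifts because $H^2(\Oo_Z)=0$, and its section lifts because $H^1(\Oo_Z(D))=0$. So $A_Z\to A_D$ is formally smooth. If $\dim Z\geq4$, then $H^i(\Oo_Z(-D))=0$ for $i\leq 3$, whence $H^1(\Oo_D)=H^2(\Oo_D)=0$.
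\end{proof}

\section{Extensions with small ramification breaks.}
\label{sec:2}

\noindent\textbf{Notations.} Let $A=M^\circ[[t_1,\dots,t_n]]$, with an action of $G$ by local automorphisms extending the action on $M^\circ$. A \textsl{point} of $A$ is a local morphism of $M^\circ$-algebras $A\to M^\circ$.

\begin{prop}\label{fixed}
Let $N>gu$ be an integer and let $\varphi_0$ be a point of $A$ which is equivariant modulo $\m^N$. There is an equivariant point $\varphi$ such that $\varphi\equiv\varphi_0 \bmod \m^{N-\delta}$.
\end{prop}

The tame case is classical (see for instance \cite{Ha}). In the wild case Newton's method requires $N>2\delta$, whereas we need the bound $N>\delta+b$.

\begin{proof}
We proceed in four steps.\\

\noindent\textbf{Step I :} \textsl{One may assume that $M$ has a uniformizer $s$ such that $K(s)/K$ is totally ramified of degree $g$.}

\noindent This is automatic if $k$ is algebraically closed. If $k$ is finite, choose a lift of Frobenius in $\Gal(MK^{\rm ur}/K)$. Its fixed field $M_1$ is totally ramified of degree $g$ over $K$. The field $M'=MM_1$ is unramified over $M$ and Galois over $K$, and has the same invariants $g$, $b$, $\delta$. An equivariant point of $A\otimes_{M^\circ}M'^\circ$ sends $A$ into the invariants of $\Gal(M'/M)$, that is into $M^\circ$. So we may replace $M$ by $M'$.

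The group $\Gamma=\Gal(M/K(s))$ now maps isomorphically onto $\Gal(l/k)$. Let $E\in K[S]$ be the minimal polynomial of $s$ and let $s_1=s,\dots,s_g$ be its roots. Put
\[ B=M[S]/(E(S)-E(0)),\qquad L_i=\frac{E(S)}{(S-s_i)E'(s_i)},\qquad J=\bigoplus_{i=1}^g\m^NL_i\subset B. \]
The Lagrange polynomials $L_i$ form a basis of $B$ over $M$, and their sum is $1$. The group $G$ acts on $B$ through the coefficients. It permutes the $L_i$ transitively, and the stabilizer of $L_1$ is $\Gamma$.\\

\noindent\textbf{Step II :} \textsl{One has $J^2\subseteq\m J$.}

\noindent For $i\neq j$, partial fractions give the following identity in $B$:
\[ L_iL_j=\frac{E(0)}{s_i-s_j}\Big(\frac{L_i}{E'(s_j)}-\frac{L_j}{E'(s_i)}\Big). \]
One has $v_M(E(0))=g$, $v_M(E'(s_i))=\delta+g-1$ and $v_M(s_i-s_j)\leq b+1$. So both coefficients have valuation at least $-(\delta+b)=-gu$, which is greater than $-N$. The same bound holds for the coefficients of $L_i^2=L_i-\sum_{j\neq i}L_iL_j$. The claim follows.

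Consequently $R=M^\circ+J$ is a $G$-stable, finite, local $M^\circ$-algebra with maximal ideal $\m+J$. Since $\sum L_i=1$, one has $M^\circ\cap J=\m^N$ and $R/J=M^\circ/\m^N$.\\

\noindent\textbf{Step III :} \textsl{The reduction $A\to R/J$ of $\varphi_0$ lifts to an equivariant morphism $\psi:A\to R$.}

\noindent Put $J_r=\m^rJ$ and $Q_r=J_r/J_{r+1}$. By \textbf{Step II}, $Q_r$ is killed by the maximal ideal of $R$. Suppose given an equivariant lift $A\to R/J_r$. As $A$ is a power series ring, its lifts to $R/J_{r+1}$ form a $G$-equivariant torsor under $T\otimes_lQ_r$, where $T$ is the tangent space of $A/\m A$. The module
\[ T\otimes_l Q_r=\bigoplus_{i=1}^g T\otimes_l(\m^{N+r}/\m^{N+r+1})L_i \]
is induced from a semilinear representation of $\Gamma=\Gal(l/k)$. By Shapiro's lemma and Hilbert's theorem 90, $H^1(G,T\otimes_lQ_r)=0$. So there is an equivariant lift to $R/J_{r+1}$, and one passes to the limit.\\

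\noindent\textbf{Step IV :} \textsl{Evaluation at $S=0$.}

\noindent Since $0$ is a root of $E(S)-E(0)$, evaluation at $0$ is an equivariant morphism of $M$-algebras $B\to M$. One has
\[ v_M(L_i(0))=g-1-(\delta+g-1)=-\delta. \]
So $J$ is sent into $\m^{N-\delta}$, and $N-\delta>b\geq0$. The composite of $\psi$ with this evaluation is the required point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, part 1]
Write $A_X=W(l)[[t_1,\dots,t_n]]$ and let $A=A_X\otimes_{W(l)}M^\circ$, with the diagonal action. Let $\varphi_0$ be the point $t=0$. Modulo $p$ it is induced by the residue map $A_X\to l$, so it is equivariant modulo $\m^{eg}$. As $eg>gu$, Proposition \ref{fixed} gives an equivariant point $\varphi$. This ends the proof unless $X$ is a singular stable curve.

In that case the generic fiber must also be made smooth. By \cite{DM}, this means that some fixed non-zero $f\in A$ must not vanish at our point. Choose the coordinates so that $\varphi$ is $t=0$, and let $f_d$ be the lowest homogeneous part of $f$. The group $G$ acts semilinearly on the tangent module $(M^\circ)^n$ at $\varphi$. By Hilbert's theorem 90 the invariant vectors are Zariski dense in $M^n$, so one of them, $w$, has $f_d(w)\neq0$.

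Let $c\in K^\times$ with $\nu=v_M(c)$ large. The point $t=cw$ is equivariant modulo $\m^{2\nu}$. So there is an equivariant point congruent to it modulo $\m^{2\nu-\delta}$. There $f$ takes a value in $c^d(f_d(w)+\m^{\nu-\delta})$, which is non-zero for $\nu$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro1}]
Completing $X\to X/G$ at $\infty$ gives an extension of $k((t))$ with group $G$ and largest upper break $u_\infty<e$. Deligne's isomorphism turns it into an extension $M/K$ with the same group and the same upper filtration, hence the same lower filtration. The action of $G$ on $X$ is realized over $K$ by Theorem \ref{thm1}. It is faithful, so $M$ is the monodromy extension.
\end{proof}

\noindent\textbf{Example :} Let $G$ be the stabilizer of the point at infinity on one of the following curves, of genus at least $2$. The filtrations are known (see \cite{CM} and \cite{La}) and give these values.
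\[
\begin{array}{l|c|c}
X & |G| & u_\infty\\ \hline
w^p-w=t^{1+q} & pq^2(p-1)(q+1) & 1/(q(p-1))\\
\text{Hermitian} & q^3(q^2-1) & 1/(q(q-1))\\
\text{Suzuki, } q=2q_0^2 & q^2(q-1) & (q+2q_0)/(q(q-1))\\
\text{Ree, } q=3q_0^2 & q^3(q-1) & (q+3q_0+1)/(q(q-1))
\end{array}
\]
Here $q_0>1$. In every case $u_\infty<1$ and $G$ contains a $p$-Sylow subgroup of $\Aut_k(X)$. So $X$ is the reduction of a curve $C$ over $W(k)[1/p]$ with maximal wild monodromy. In the first two cases the quotient of $X$ by the last ramification group is rational. Hence $\sw(\Jac(C))=2g(X)u_\infty=1$, which is the value found in \cite{CM} for the first family.

For $w^p-w=tR(t)$ with $R$ additive of degree $q$ and $G=G_{\infty,1}$, one has $u_\infty=1+1/q$, so the corollary applies whenever $e\geq 2$. Unlike those of \cite{CM} and \cite{Ch}, our curves need not be $p$-cyclic covers of the line.

\section{Extensions with large ramification breaks.}
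\label{sec:3}

\begin{defi}
A \textsl{$G$-system} consists of a finite set $I$ on which $G$ acts freely, a $G$-stable closed subscheme $\Y\subseteq\mathbb A^I_\Z$, and a point $y\in\Y(l)$ with $y_{\sigma i}=\sigma(y_i)$. The completed local ring $A_y$ of $\Y\otimes W(l)$ at $y$ is required to be a power series ring over $W(l)$.

A \textsl{solution in $M$} is a point $x\in\Y(M^\circ)$ which lifts $y$ and satisfies $x_{\sigma i}=\sigma(x_i)$.
\end{defi}

Solutions in $M$ are the same as equivariant local morphisms of $W(l)$-algebras $A_y\to M^\circ$.

\begin{prop}\label{system}
If $u>e$, or if $u=e$ and $k$ is finite, there is a $G$-system with no solution in $M$. When $k$ is algebraically closed, one system, depending only on the abstract group $G$ and on $e$, serves for all $M$ with $u>e$ and all isomorphisms $\Gal(M/K)\simeq G$.
\end{prop}

\begin{proof}
Fix $r$ with $p^r\geq eg$. Take variables $x^0_\sigma$ and $x^{H,j}_\sigma$, where $\sigma\in G$, $1\leq j\leq r$, and $H$ runs through the subgroups of order $p$ of $G_0$. Put $x^{H,0}_\sigma=x^0_\sigma$. The group $G$ acts on the index $\sigma$ by left translation. Let $\Y$ be defined by
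\begin{equation}\label{tower}
\sum_{\tau\in G_0}x^0_{\sigma\tau}=p,\qquad
\sum_{\tau\in H}x^{H,j+1}_{\sigma\tau}=\prod_{\tau\in H}x^{H,j}_{\sigma\tau}\quad(0\leq j<r),
\end{equation}
and let $y$ be the origin. Each equation depends only on a coset and eliminates one variable of that coset. So $\Y$ is an affine space over $\Z$, and we have a $G$-system. A solution amounts to elements $x^0$ and $x^{H,j}$ of $\m$ with
\[ \Tr_{G_0}x^0=p,\qquad \Tr_Hx^{H,j+1}=\Nm_Hx^{H,j}. \]
These elements are necessarily non-zero. As $u\geq e>0$, one has $b\geq1$. Fix a subgroup $H\subseteq G_b$ of order $p$.\\

\noindent\textbf{Step I :} \textsl{If \eqref{tower} has a solution, then $u=e$ and $v_M(x^0)=b$.}

\noindent Put $d_j=b-v_M(x^{H,j})$. By \eqref{trace}, $v_M(x^0)\leq eg-\delta$. So \eqref{herbrand} gives
\[ d_0\geq g(u-e)\geq 0. \]
Since $\delta_H=(p-1)b$, \eqref{trace} also gives
\[ v_M(x^{H,j+1})+(p-1)b\leq p\,v_M(x^{H,j}), \]
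that is $d_{j+1}\geq pd_j$. If $d_0\geq1$, then $d_r\geq p^r\geq b$, which contradicts $x^{H,r}\in\m$. So $d_0=0$ and $u=e$.

This proves the proposition for $u>e$, including its last assertion.\\

\noindent\textbf{Step II :} \textsl{The case where $u=e$ and $k$ is finite.}

\noindent Let $\pi$ be a uniformizer of $M$ and $\pi'=\Nm_H\pi$. For $z\in\m^b$, call the class of $z/\pi^b$ in $l$ the \textsl{leading coefficient} of $z$.

As $b+\delta=eg$, \eqref{trace} shows that $\Tr_{G_0}$ induces an isomorphism
\[ \m^b/\m^{b+1}\longrightarrow \m_{M^{G_0}}^e/\m_{M^{G_0}}^{e+1}. \]
So the leading coefficient $\xi_0\neq0$ of $x^0$ is the same in all solutions of \eqref{tower}: it corresponds to the class of $p$. By \eqref{trace} again there is $\kappa\in l^\times$ such that every $z\in\m^b$ with leading coefficient $\xi$ satisfies
\[ \Tr_H(z)/\pi'^b\equiv\kappa\xi,\qquad \Nm_H(z)/\pi'^b\equiv\xi^p \pmod{\pi'}. \]
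The map $\xi\mapsto\kappa(\xi-\xi^p)$ is not onto, since $l$ is finite. Choose $\gamma\in l$ such that $\gamma\xi_0^p$ is not in its image.

Add to the system the variables $z_\sigma,a_\sigma,c_\sigma$, with base point $(0,\sigma\kappa,\sigma\gamma)$, and the equations
\[ a_\sigma^{|l|}=a_\sigma,\qquad c_\sigma^{|l|}=c_\sigma,\qquad
\sum_{\tau\in H}z_{\sigma\tau}=a_\sigma\prod_{\tau\in H}z_{\sigma\tau}+c_\sigma\prod_{\tau\in H}x^0_{\sigma\tau}. \]
In the completed local ring, $a_\sigma$ and $c_\sigma$ are the Teichmüller lifts $[\sigma\kappa]$ and $[\sigma\gamma]$. As $H$ acts trivially on $l$, the last equation then depends only on $\sigma H$, and it eliminates one variable. So this is again a $G$-system.

A solution would give $z\in\m$ with
\[ \Tr_Hz=[\kappa]\Nm_Hz+[\gamma]\Nm_Hx^0. \]
If $v_M(z)<b$, the term $[\kappa]\Nm_Hz$ has smaller valuation than the other two, which is impossible. So $z\in\m^b$, and its leading coefficient satisfies $\kappa(\xi-\xi^p)=\gamma\xi_0^p$. This contradicts the choice of $\gamma$.
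\end{proof}

\section{Surfaces with obstructed monodromy.}
\label{sec:4}

The following construction depends only on the system and on the action of $G$ on $l$, not on $M$.

\begin{prop}\label{surface}
Let $(I,\Y,y)$ be a $G$-system. There are an admissible surface $X/l$ with a free action of $G$ and an equivariant local morphism of $W(l)$-algebras $A_y\to A_X$. If $k$ is algebraically closed, one can arrange that $\Aut_k(X)=G$.
\end{prop}

\begin{proof}
We proceed in five steps.\\

\noindent\textbf{Step A :} \textsl{Reduction to elementary equations.}

\noindent Add an index $0$, fixed by $G$, and put $x_0=1$. We may assume that $\Y$ is defined by a $G$-stable set of equations of the forms
\[ x_c=0,\qquad x_c=x_a,\qquad x_c=x_a+x_{a'},\qquad x_c=x_ax_{a'}, \]
where the indices in each equation are distinct and the index $0$ occurs only in the second form. We may also assume that there is an equation of the last form.

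Indeed, write each equation of $\Y$ as an equality of two polynomials with non-negative coefficients. Evaluate both sides step by step with new variables, making copies where needed. Do the same for each translate by $\sigma\in G$, with a separate set of new variables for each $\sigma$. This changes $(\Y,y)$ by an equivariant isomorphism.\\

\noindent\textbf{Step B :} \textsl{A configuration of points and hyperplanes.}

\noindent Let $\PP$ be the projective space over $l$ with basis $(\e_a)$ and coordinates $(\xi_a)$, for $a\in I\cup\{0\}$. We define a bipartite graph. Each vertex $v$ carries a point or a hyperplane $\Lambda_v$ of $\PP$, and each edge joins a point to a hyperplane through it. Distinct vertices may carry the same subspace, and incidences which are not listed are ignored.
\begin{enumerate}
\item The points $\e_a$, $o=\sum_a\e_a$ and $P=\e_0+\sum_{i\in I} y_i\e_i$.
\item The hyperplanes $\xi_a=0$, joined to the $\e_d$ with $d\neq a$. The hyperplanes $\xi_a=\xi_{a'}$, joined to $o$ and to the $\e_d$ with $d\neq a,a'$.
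\item The points $\e_a+\e_{a'}$, joined to $\xi_a=\xi_{a'}$ and to the $\xi_d=0$ with $d\neq a,a'$.
\item For each equation $x_c=x_a+x_{a'}$, the hyperplane $\xi_c=\xi_a+\xi_{a'}$, joined to $\e_a+\e_c$, to $\e_{a'}+\e_c$ and to the $\e_d$ with $d\neq a,a',c$.
\item For each equation $x_c=x_ax_{a'}$, three vertices:
\begin{itemize}
\item the hyperplane $\Pi_1:\xi_a=y_a\xi_0$, joined to $P$ and to the $\e_d$ with $d\neq0,a$;
\item the point $Q=\e_0+y_a\e_a+\e_{a'}+y_a\e_c$, joined to $\Pi_1$, to $\xi_0=\xi_{a'}$, to $\xi_a=\xi_c$ and to the $\xi_d=0$ with $d\neq0,a,a',c$;
\item the hyperplane $\Pi_2:\xi_c=y_a\xi_{a'}$, joined to $Q$ and to the $\e_d$ with $d\neq a',c$.
\end{itemize}
\item Finally, $P$ is joined to the hyperplane of each linear equation and to each $\Pi_2$.
\end{enumerate}
The group $G$ acts on $\PP$ by permuting the coordinates and acting on $l$. It acts compatibly on the graph.

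Consider a lift of the $\Lambda_v$ to an Artin ring in which every edge remains an incidence. A unique projective transformation lifting the identity puts the $\e_a$ and $o$ in standard position. Then $P$ becomes $\e_0+\sum x_i\e_i$, with $x$ lifting $y$. Each vertex in items 2 to 5 is joined to exactly $\dim\PP$ earlier ones, which are linearly independent over $l$. So its lift exists, is unique, and is given by the same formula with $x$ in place of $y$. The edges of item 6 say precisely that $x$ is a point of $\Y$. Thus these lifts, up to projective transformations, are pro-represented by $A_y$.\\

\noindent\textbf{Step C :} \textsl{There is a good variety $Y$ with an action of $G$ and an equivariant morphism $A_y\to A_Y$.}

\noindent Let $\PP'$ be the projective space with one basis point $c_\eta$ for each edge $\eta$, and put $o'=\sum c_\eta$. For a vertex $v$, let $B_v$ be the span of the $c_\eta$ with $\eta$ adjacent to $v$. Put
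\[ Y_0=\PP\times\PP',\qquad Z_v=\Lambda_v\times B_v. \]
Let $\Sigma$ consist of $(o,o')$ and, for each edge $\eta$, the point $(\Lambda_v,c_\eta)$, where $v$ is the end of $\eta$ which carries a point.

Every vertex lies on at least two edges, and none lies on all of them. So $Z_v$ has positive dimension and codimension at least $2$, and it misses $(o,o')$. Two varieties $Z_v$ and $Z_w$ meet only when $v$ and $w$ are joined, and then in the corresponding reduced point of $\Sigma$. So Lemma \ref{blowup} applies. Let $Y$ be the resulting blowing-up, on which $G$ acts.

We determine the deformations of $(Y_0,\Sigma,(Z_v))$. The variety $Y_0$ is rigid. Every lift of $Z_v$ is a product of linear subspaces, since such lifts are unobstructed and account for all of $H^0(N_{Z_v/Y_0})$. The second coordinates of the lifted points of $\Sigma$ form a frame of $\PP'$, which can be put in standard position in a unique way. The lifts of the $B_v$ are then the coordinate subspaces. The point of $\Sigma$ attached to an edge stays on both $Z_v$ and $Z_w$ exactly when that edge remains an incidence. The first coordinate of the lift of $(o,o')$ is arbitrary.

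By \textbf{Step B} and Lemma \ref{blowup}, the deformations of $Y$ have no automorphisms, and $A_Y$ is a power series ring over $A_y$. The morphism $A_y\to A_Y$ is given by the coordinates of $P$ in the frame $(\e_a),o$, so it is equivariant. Finally $H^i(\Oo_Y)=H^i(\Oo_{Y_0})=0$ for $i>0$. So $Y$ is good.\\

\noindent\textbf{Step D :} \textsl{Passage to a surface.}

\noindent By \cite{Se1}, Proposition 15, $G$ acts freely on a smooth complete intersection of dimension $3$ over an algebraic closure of $k$. The construction allows equations of arbitrarily large degree. Such a variety has no vector fields \cite{Be}. It has $H^1(\Oo)=H^2(\Oo)=0$, and its deformations are again complete intersections. So it is good.

If $k$ is finite, this variety and the action are defined over a finite extension, and we take the Weil restriction to $k$. This is geometrically a product of such varieties. In both cases, base change to $l$ gives a good variety $F$ with a free action of $G$.

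By Lemma \ref{cut}, $Z=Y\times F$ is good, and $G$ acts freely on it. So $Z/G$ is smooth and projective over $k$. All large powers of a very ample sheaf on $Z/G$ have smooth divisors, by Bertini's theorem or, for finite $k$, by \cite{Po}. We pull back such a divisor, apply Lemma \ref{cut}, and repeat. We reach a good threefold with ample canonical sheaf, and then an admissible surface $X$, each with a free action of $G$. The morphisms
\[ A_y\to A_Y\to A_{Y\times F}\to\dots\to A_X \]
are canonical, hence equivariant.\\

\noindent\textbf{Step E :} \textsl{If $k$ is algebraically closed, the last divisor can be chosen so that $\Aut_k(X)=G$.}

\noindent Let $Z$ now be the threefold of \textbf{Step D}. Its automorphism group is finite, since $\omega_Z$ is ample and $H^0(T_Z)=0$. The torsion subgroup of $\Pic(Z)$ is finite, since $H^1(\Oo_Z)=0$. Fix $a$ such that $\omega_Z^a$ embeds $Z$ as an intersection of quadrics.

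Choose $m$ large such that $m+1$ is a prime different from $p$ which does not divide the order of the torsion of $\Pic(Z)$. Let $X$ be the preimage of a general member of $|\omega_{Z/G}^m|$. By the weak Lefschetz theorem,
\[ \Pic(X)[m+1]=H^1(X,\mu_{m+1})=H^1(Z,\mu_{m+1})=0. \]
So $\omega_Z|_X$ is the only $(m+1)$-th root of $\omega_X$, and every automorphism of $X$ preserves it.

As $m$ is large, restriction to $X$ is bijective on the sections of $\omega_Z^{a}$ and of $\omega_Z^{2a}$. An automorphism of $X$ is therefore induced by a projective transformation preserving the quadrics through $X$, and these are the quadrics through $Z$. Hence it extends to $Z$.

Let $\phi\in\Aut_k(Z)-G$. There is a point $z$ with $\phi(z)\notin Gz$, and some member of our linear system contains $z$ but not $\phi(z)$. So a general member is not stable under $\phi$. As there are finitely many such $\phi$, one gets $\Aut_k(X)=G$.
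\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, part 2]
Apply Proposition \ref{surface} to the system of Proposition \ref{system}. If the action of $G$ on $X$ were realized over $K$, the composite $A_y\to A_X\to M^\circ$ would be a solution in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textit{1.} Let $G=\Z/p^n\Z$, and let $X$ be the surface attached to the system \eqref{tower} for $G_0=G$, with $\Aut_k(X)=G$. Suppose that a surface over $K$ has potential good reduction $X$ and maximal wild monodromy. Its monodromy extension $M/K$ then has group $G$, and the resulting action on $X$ is realized over $K$. So \eqref{tower} has a solution in $M$, and $u(M/K)\leq e$ by Proposition \ref{system}.

The upper breaks of $M/K$ thus satisfy $u_{i+1}\leq e<u_i+e$. By \eqref{cyclic} one has $u_{i+1}\geq pu_i$. Hence $e\geq u_n\geq p^{n-1}$, a contradiction.

\textit{2.} The Artin--Schreier--Witt extension of $k((t))$ defined by the Witt vector $(t^{-1},0,\dots,0)$ of length $n$ is cyclic of degree $p^n$, with upper breaks $1,p,\dots,p^{n-1}$. As $p^{n-1}<e$, Deligne's isomorphism gives a cyclic extension $M/K$ with the same degree and breaks. Identify its group with the given $p$-Sylow subgroup and apply Theorem \ref{thm1}.
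\end{proof}

\noindent\textbf{Remark :} The surface of the first part of Theorem \ref{thm2} lifts to $W(k)$. By the second part, it is the reduction of a surface with maximal wild monodromy over every finite extension of $K$ whose absolute ramification index exceeds $p^{n-1}$. So the obstruction lies in the arithmetic of $K$, and a tame base change removes it.

\end{document}
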